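\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[french,english]{babel}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}\newcommand{\cU}{\mathcal U}\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}\newcommand{\fa}{\mathfrak a}
\newcommand{\bL}{\mathbf L}\newcommand{\y}{\mathsf y}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theo*}{Theorem}
\numberwithin{equation}{section}
\begin{document}

\title[The invariant measure on a loop space]{Brownian motion in an affine cone and the invariant measure on the loop space of a symmetric space}
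\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact symmetric space $X=U/K$ carries only one $U$-invariant probability measure. For simply connected $X$, Pickrell constructed on a completion of the loop space of $X$ a probability measure invariant under the loops in $U$, and conjectured that it is unique. We prove this conjecture and deduce that the measure is invariant under analytic reparametrizations of the circle. By time inversion of a space-time Brownian motion in an affine cone, the question is reduced to the ergodicity of Brownian motion on $K$.
\end{abstract}
\maketitle

\selectlanguage{french}
\begin{abstract}
Soit $X=U/K$ un espace sym\'etrique compact simplement connexe. Pickrell a construit, sur un compl\'et\'e de l'espace des lacets de $X$, une probabilit\'e invariante par les lacets de $U$, et a conjectur\'e son unicit\'e. Nous d\'emontrons cette conjecture. Par inversion du temps dans un c\^one affine, elle se ram\`ene \`a l'ergodicit\'e du mouvement brownien sur $K$.
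\end{abstract}
\selectlanguage{english}

\tableofcontents

\section{Introduction}

\noindent{\bf 1.1.} The invariant probability measure of a compact symmetric space $X=U/K$ is unique, and the proof takes one line: average with the Haar measure of $U$ and use transitivity. Now replace $X$ and $U$ by their spaces of loops. Pickrell showed that an invariant probability measure still exists when $X$ is simply connected, first for groups \cite{Pi1} and then in general \cite{Pi2}. It is a limit point of Wiener measures at high temperature, and it lives on a completion of the loop space. Is it the only one? Neither half of the classical proof survives. The action is far from transitive, and the substitute for Haar measure is carried by objects too singular to be multiplied. Pickrell nevertheless conjectured in \cite{Pi2} that uniqueness holds. We prove this here. The reason is that a space-time Brownian motion conditioned to remain in an affine cone has only one way of leaving the vertex.

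\medskip
\noindent{\bf 1.2.} Here is the precise statement. Let $U$ be a simply connected compact Lie group, $\Theta$ an involutive automorphism of $U$, and $K$ its group of fixed points, which is connected. Every simply connected compact symmetric space has the form $X=U/K$. We realize the complexification $G$ of $U$ in $SL_N(\C)$, with $U=G\cap U(N)$, extend $\Theta$ holomorphically, and set
$$g^\dagger=\Theta(g^*),\qquad G_\R=\{g\in G;\ gg^\dagger=1\}.$$
For a function or a series in $z$ we put $\gamma^*(z)=\gamma(1/\bar z)^*$ and $\gamma^\dagger=\Theta\gamma^*$. Let $\cG=G(\C[z,z^{-1}])$, and let $\cU\subset\cG$ be the subgroup of loops which map the unit circle into $U$. The formal completion of the loop group is
$$\bL G=G(\C((z^{-1})))\times_{\cG}G(\C((z))).$$
The formal completion $\bL X$ of the loop space of $X$, written $\bL(G/G_\R)$ in \cite{Pi2}, is the identity component of $\{x\in\bL G;\ x^\dagger=x\}$. Loops act on it by $\gamma\cdot x=\gamma x\gamma^\dagger$. Our result is the following (Theorem \ref{main} and Corollary \ref{diffeo}).

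\begin{theo*}
For every simply connected compact symmetric space $X$, there is exactly one $\cU$-invariant Borel probability measure on $\bL X$. It is ergodic, it is carried by the hyperfunction completion, and it is invariant under analytic loops in $U$ and under orientation preserving analytic diffeomorphisms of the circle.
\end{theo*}

Existence is Theorem 0.13 of \cite{Pi2}. Uniqueness is the conjecture stated right after that theorem.

\medskip
\noindent{\bf 1.3.} The proof goes as follows. Let $x$ have an invariant law on $\bL X$, and let $g$ be independent of $x$, with a bi-invariant law on $\bL G$. Both are singular on the unit circle. But $g_t(z)=g(e^{-t}z)$ has its singularities on the circle $|z|=e^t$, so it can act on $x$ when $t>0$. We first show that $g_t\cdot x$ tends to $x$ in distribution as $t\to0$.

Modulo the loops which are unitary on $|z|=e^t$, the point $x$ is a constant loop $e^{2y}$, where $iy$ lies in a Cartan subalgebra of $K$. So the law of $g_t\cdot x$ is a mixture of the laws of $g_t\cdot e^{2y}$. One can take $y/t$ in a fixed bounded set, and the pairs $(t,y)$ then fill a cone. The difficulty is to show that the law of $g_te^{2y}g_t^\dagger$ forgets $y/t$ at the vertex. This does not follow from $e^{2y}\to1$, since the singular circles of $g_t$ and $g_t^\dagger$ collide at the same time.

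We read $t$ as a time. After a small random perturbation, the law of $g_t\cdot e^{2y}$ becomes a harmonic function of $(t,y)$ for a conditioned space-time Brownian motion. The inversion $(t,y)\mapsto(1/t,y/t)$ sends the vertex to infinite time and turns the equation into the heat equation on $K$. Its solutions become constant, and uniqueness follows.

\medskip
\noindent{\bf 1.4.} Section \ref{s2} establishes the regularity of an arbitrary invariant measure. Section \ref{s3} studies $g_t$ as a function of $t$. In Section \ref{s4} we introduce the radial coordinate $y$ and compute its generator. The time inversion is carried out in Section \ref{s5}. In Section \ref{s6} we obtain a representation of the invariant measure, which implies the theorem.

\medskip
\noindent{\bf 1.5.} Let us say where the ideas come from. The decisive one is taken from Bougerol and Defosseux \cite{BD}. In order to prove a Pitman theorem in an interval, they identify the space-time Brownian motion conditioned to stay in the cone of $A_1^{(1)}$, started at the vertex, with the time inverse of Brownian motion conditioned to stay in the alcove. They use the cone to understand the alcove, and we use the alcove to understand the cone. Such space-time processes were introduced by Defosseux \cite{De}, and the link between affine characters and heat kernels goes back to Frenkel \cite{Fr}.

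Our radial computation is an affine version of that of Flensted-Jensen \cite{FJ} for $U\backslash G/G_\R$, and it follows the method used by Etingof, Frenkel and Kirillov \cite{EFK} for class functions on affine groups. The twisted conjugation involved is of the kind studied by Baranovsky and Ginzburg \cite{BG}. The polar decomposition rests on a theorem of Donaldson \cite{Do}.

Pickrell's conjectures are surveyed in \cite{Pi3}. The closest uniqueness theorem that we know in the literature is due to Baverez \cite{Ba}. It characterizes the unitarising measures of a loop group, which live on holomorphic forms in the disc and transform by a nontrivial cocycle. It does not apply to invariant measures on $\bL X$. As far as we know, the conjecture was open for every irreducible $X$ which is not a group, including the sphere $S^2$.

\medskip
\noindent{\bf 1.6.} Section 7 of \cite{Pi2} contains a second conjecture, an explicit formula for the so-called diagonal distribution of the measure. We do not treat it here.

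\medskip
\noindent{\bf 1.7.} Throughout, $\langle\cdot,\cdot\rangle$ is the Killing form of the Lie algebra $\fg$ of $G$, and $(X_a)$ is an orthonormal basis of $i\mathfrak u$. Thus $\sum_a(\operatorname{ad}X_a)^2=1$.

\section{Regularity of invariant measures}\label{s2}

\subsection{Some facts on loop groups}

Let $P^\pm=G(\C[[z^{\pm1}]])$. The top stratum of $\bL G$ is $\Sigma=P^-P^+$. Its elements are written uniquely as $x=x_-x_0x_+$, with $x_0\in G$ and $x_-(\infty)=x_+(0)=1$. These spaces carry the topology of convergence of coefficients. The map $p\mapsto pp^\dagger$ identifies $P^-/G_\R$ with $\Sigma_X=\Sigma\cap\bL X$ (\cite{Pi2}, Proposition 2.6).

We fix an Iwasawa decomposition $G=UAN^+$, with Borel subgroup $B^+$ and $N^-=(N^+)^*$. The following facts are standard (see \cite{PS}, Chapters 3, 5 and 8, and \cite{Ku}, Chapter XIII).

\smallskip
(F1) Each node $j$ of the extended Dynkin diagram of a simple factor of $G$ gives a homomorphism $\iota_j:SL_2(\C)\to\cG$, which maps $SU(2)$ into $\cU$. The images generate $\cG$. Let $j_1,j_2,\dots$ run periodically through all the nodes and put
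$$w_m(\mathbf a)=\iota_{j_1}(a_1)\cdots\iota_{j_m}(a_m),\qquad\mathbf a\in SL_2(\C)^m.$$
Every element of $\cG$ is then a value of $w_m$ for all large $m$. We also recall that a proper complex analytic subset of $SL_2(\C)^m$ meets $SU(2)^m$ in a set of Haar measure zero.

(F2) A smooth loop $\gamma$ in $G$, on a circle centered at $0$, is uniquely a product $kb$, where $k$ is a smooth loop in $U$ and $b$ extends holomorphically to the disc with $b(0)\in AN^+$. The factors depend continuously on $\gamma$. They are analytic, resp.\ in $\cG$, when $\gamma$ is. Taking adjoints gives a factorization $\gamma=ck$ with $c$ holomorphic outside the circle, including at $\infty$.

(F3) A smooth loop $x$ in $G$ has a Birkhoff factorization $x_-x_0x_+$ if and only if its Toeplitz operator, which is Fredholm of index zero, is invertible. So this condition is open, and in a holomorphic family it fails on an analytic set.

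(F4) A $G$-valued map which is holomorphic near a closed disc, resp.\ near a circle, centered at $0$ is a uniform limit on a smaller neighbourhood of elements of $G(\C[z])$, resp.\ of $\cG$. Indeed, a map close to $1$ can be written $\prod\exp(f_r(z)e_r)$, where $(e_r)$ is a basis of nilpotent elements, and one truncates the $f_r$. The general case follows because the group of continuous maps from the disc or the circle to $G$ is connected.

\subsection{Convergence of the formal series}

In the rest of this section $\nu$ is any $\cU$-invariant probability measure on $\bL X$. The first lemma is an argument of Pickrell (compare \cite{Pi2}, Proposition 1.10).

\begin{lemm}\label{top}
One has $\nu(\Sigma_X)=1$.
\end{lemm}

\begin{proof}
Let $V$ be the tensor product of the basic modules of the simple factors, with vacuum vector $v$ and contravariant Hermitian form $(\cdot|\cdot)$. A point $x=\gamma_-\gamma_+$ of $\bL G$ defines, up to a scalar, a nondegenerate form $B_x(v_1,v_2)=(\gamma_+v_1|\gamma_-^*v_2)$. By the Birkhoff decomposition, $x\in\Sigma$ if and only if $B_x(v,v)\ne0$. So for $\kappa\in\cG$,
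$$\kappa x\Theta(\kappa)^{-1}\in\Sigma\iff B_x(\Theta(\kappa)^{-1}v,\kappa^*v)\ne0.$$
This holds for some $\kappa\in G(\C[z])$, because this group fixes the line of $v$ while the vectors $\kappa^*v$ span $V$. For $\kappa=w_m(\mathbf a)$ the expression on the right is a polynomial in $\mathbf a$, which is therefore nonzero for large $m$. On $\cU$ one has $\kappa^\dagger=\Theta(\kappa)^{-1}$. Hence, for each $x$ and all large $m$, $w_m(\mathbf a)\cdot x\in\Sigma$ for almost every $\mathbf a\in SU(2)^m$. Integrate in $\mathbf a$ and $x$, use invariance, and let $m\to\infty$.
\end{proof}

We call \emph{coordinates} the real and imaginary parts of the entries of the coefficients of $x_-$ and $(x_0x_+)^{-1}$. A \emph{test function} is a smooth compactly supported function of all the coordinates up to some order. Let $\mathcal O$ be the set of $U$-conjugates of the Chevalley generators $e_j$ of $\fg$. It spans $\fg$ and is stable under multiplication by $i$. For $e\in\mathcal O$ and $n\ge0$, let $V_{e,n}$ be the vector field on $\Sigma_X$ induced by the $2\pi$-periodic subgroup
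$$k_\theta=\exp\theta(ez^n-e^*z^{-n})\in\cU.$$

\begin{lemm}\label{bezout}
There is a constant $C$ such that, for every coordinate $F$,
\begin{equation}\label{crofton}
\int\frac{|V_{e,n}F|}{1+F^2}\,d\nu\le C(n+1).
\end{equation}
For every test function $f$, the function $V_{e,n}f$ is integrable and has mean zero.
\end{lemm}

\begin{proof}
The entries of $k_\theta$, $k_\theta^\dagger$ and their inverses are Laurent polynomials of bounded degree in $z^n$ and $e^{i\theta}$. If $x$ and $x'=k_\theta\cdot x$ are in $\Sigma$, there is $\eta\in\cG$ such that
$$x'_-=k_\theta x_-\eta,\qquad(x'_0x'_+)^{-1}=(x_0x_+k_\theta^\dagger)^{-1}\eta.$$
These relations show that $\eta$ involves only powers $z^r$ with $|r|\le Cn$. Moreover $\eta$ is the only matrix Laurent polynomial for which the first product is $1+O(z^{-1})$ and the second has no negative power. Indeed, for another solution $\eta'$, the quotient $\eta^{-1}\eta'$ has both properties and so equals $1$.

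This is a finite linear system with $O(n+1)$ unknowns. Apply Cramer's rule with a maximal minor which is nonzero at $\theta=0$. We find that $F(k_\theta\cdot x)$, where it is defined and apart from finitely many $\theta$, is a quotient $Q(\theta)$ of real trigonometric polynomials of degree $O(n+1)$. A nonconstant $Q$ takes each value $O(n+1)$ times, so $\int_0^{2\pi}|Q'|/(1+Q^2)=O(n+1)$, uniformly in $x$. Integration in $x$ gives (\ref{crofton}), by invariance and Lemma \ref{top}.

For a test function, $|V_{e,n}f|$ is bounded by a finite linear combination of the integrands in (\ref{crofton}). The function $\theta\mapsto f(Q_1(\theta),Q_2(\theta),\dots)$ vanishes near the poles, so it is smooth and periodic, and its derivative has integral zero. Fubini's theorem ends the proof.
\end{proof}

Let $P_c^-$ be the group of those $p\in P^-$ which converge for $|z|>1$.

\begin{prop}\label{conv}
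For $\nu$-almost every $x=pp^\dagger$, one has $p\in P^-_c$.
\end{prop}

\begin{proof}
Write $\Ad(p^{-1})=\sum_{n\ge0}A_nz^{-n}$. For $n\ge1$, the series $p^{-1}(ez^n-e^*z^{-n})p=\sum_{r\le n}c_rz^r$ has constant term $c_0=A_ne$. Subtracting $\sum_{r>0}(c_rz^r-c_r^\dagger z^{-r})$ does not change the variation of $pp^\dagger$ and leaves an element of the Lie algebra of $P^-$. Therefore
$$V_{e,n}x_0=p(\infty)\big(A_ne+(A_ne)^\dagger\big)p(\infty)^\dagger.$$
By (\ref{crofton}), $\sum_nn^{-3}\|V_{e,n}x_0^{-1}\|<\infty$ almost surely. Using $e$ and $ie$, with $e$ in a basis of $\fg$ taken from $\mathcal O$, we get $\|A_n\|=O(n^3)$. So $\Ad(p^{-1})$ is holomorphic on the simply connected domain $1<|z|\le\infty$. It takes its values in $\Ad G$, which is defined by polynomial equations, and it lifts to $G$.
\end{proof}

\subsection{The action of analytic loops}

Let $\cC$ be the group of germs of $G$-valued holomorphic maps on annuli $1<|z|<R$, as $R\downarrow1$. It contains $P_c^-$, as well as the group $\cR$ of analytic loops from the unit circle to $G_\R$. By reflection and Liouville's theorem, $P_c^-\cap\cR=G_\R$.

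\begin{defi}
A germ $\gamma\in\cC$ is factorizable if $\gamma=p\omega$ with $p\in P^-_c$ and $\omega\in\cR$. We then set $[\gamma]=pp^\dagger\in\Sigma_X$. Otherwise $[\gamma]$ is a cemetery point.
\end{defi}

Suppose that $k\in\cU$, $p\in P_c^-$ and $k\cdot pp^\dagger=p'p'^\dagger\in\Sigma_X$. Then $kp=p'\omega$ with $\omega\in\cG$ and $\omega\omega^\dagger=1$. Thus $[kp]=k\cdot[p]$.

\begin{lemm}\label{open}
Let $\gamma_n\to\gamma$ locally uniformly on $1<|z|<R$, with $\gamma$ factorizable. Then $\gamma_n$ is factorizable for large $n$, and $[\gamma_n]\to[\gamma]$.
\end{lemm}

\begin{proof}
Replacing $\gamma_n$ by $p^{-1}\gamma_n\omega^{-1}$, we may assume that $\gamma=1$. Fix $r\in(1,R)$. An absolutely convergent $\fg$-valued Fourier series on $|z|=r$ is uniquely a sum $\eta+\zeta$, where $\eta$ has no positive power and $\zeta$ has the form $\sum_{m>0}(c_mz^m-c_m^\dagger z^{-m})$. By the inverse function theorem, $\gamma_n=e^{\eta_n}e^{\zeta_n}$ on this circle, with $\eta_n,\zeta_n\to0$. Now $e^{\zeta_n}\in\cR$, and $\gamma_ne^{-\zeta_n}$ continues $e^{\eta_n}$ to $|z|>1$.
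\end{proof}

\begin{prop}\label{analytic}
Let $[p]$ have law $\nu$ and let $k$ be an analytic loop from the unit circle to $U$. Then $kp$ is almost surely factorizable, and $[kp]$ has law $\nu$.
\end{prop}

\begin{proof}
Approximate $k$ by elements of $\cG$ as in (F4), and factorize them as $k_nb_n$ by (F2). Then $b_n\to1$ uniformly on the closed disc. So $k_n\in\cU$ tends to $k$ uniformly on the inner side of the circle, and by reflection on an annulus $1/R<|z|<R$. Each $[k_np]$ has law $\nu$.

With locally uniform convergence, $P_c^-/G_\R$ is a Polish space, on which $\nu$ is tight. Hence, almost surely, $[k_np]$ returns infinitely often to some compact set. Along a random subsequence we can thus write $k_np=p_n\omega_n$ with $p_n\to p'$ in $P_c^-$. Then $\omega_n$ converges locally uniformly on $1<|z|<R$. By reflection and the maximum principle it converges on $1/R<|z|<R$, to some $\omega\in\cR$. So $kp=p'\omega$ is factorizable, and $[k_np]\to[kp]$ almost surely by Lemma \ref{open}.
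\end{proof}

\section{The bi-invariant measure on concentric circles}\label{s3}

We fix once and for all a $\cU$-bi-invariant probability measure $\mu$ on $\bL G$ (\cite{Pi2}, Theorem 0.1), and a random element $g$ with law $\mu$. For $U\times U$ with the exchange involution, the formal loop space is $\{(g,g^*)\}\simeq\bL G$. Section \ref{s2} therefore applies to $\mu$, and gives the following.

Almost surely $g=lu$, with $l$ holomorphic for $|z|>1$, $u$ holomorphic for $|z|<1$, and $u(0)=1$. For an analytic unitary loop $k$, the map $kl$ almost surely has a Birkhoff factorization on the outer side of the circle, and the resulting element $kg$ of $\Sigma$ has law $\mu$. The same holds for $uk$, on the inner side, and $gk$.

We write $g_t=l_tu_t$ for $g(e^{-t}z)$, and $\mu_t$ for its law. Let $\cU_t$ be the group of holomorphic maps from $1<|z|<e^{2t}$ to $G$ which are unitary on $|z|=e^t$. For $\gamma\in\cC$ and $h=h_-h_+\in P^-P^+$, where $h_+$ converges in a disc of radius larger than $1$, we set
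$$h[\gamma]=h_-\cdot[h_+\gamma].$$

\begin{lemm}\label{inv}
Let $t>0$, $\gamma\in\cC$, $k\in\cU_t$ and $\omega\in\cR$. Then $g_t[k\gamma\omega]$ and $g_t[\gamma]$ have the same law, the cemetery point included.
\end{lemm}

\begin{proof}
Almost surely $u_tk=l'u'$, with $u'$ holomorphic for $|z|<e^t$, and $(l_tl')u'$ has law $\mu_t$. The formula $l'=u_tku'^{-1}$ shows that $l'\in P^-_c$. So $g_t[k\gamma\omega]=l_tl'\cdot[u'\gamma]$.
\end{proof}

\subsection{Behaviour for small $t$}

For $t>0$, use (F2) on the unit circle to write
\begin{equation}\label{pt}
u_t=c_tk_t,\qquad p_t=l_tc_t\in P^-,
\end{equation}
with $k_t$ analytic and unitary. We fix the free constant by requiring $p_t(\infty)\in N^-A$.

\begin{prop}\label{small}
As $t\to0$, $p_t$ tends to $1$ in probability.
\end{prop}

\begin{proof}
Write $p_t=n_te^{H_t}$, with $e^{H_t}\in A$ and $n_t$ in $\mathcal N=\{n\in P^-;\ n(\infty)\in N^-\}$.

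We begin with $H_t$. Let $\alpha_j$ be the simple root of an ordinary node $j$, and minus the highest root for an extra node. Put $t_j=0$ in the first case, $t_j=t$ in the second, and $Z_j=\alpha_j(H_t)+t_j$. Choose $e^\eta\in A$ with $\alpha_j(\eta)=-t_j$. The law of $g_t$ is invariant under left multiplication by $e^\eta\iota_j(a)e^{-\eta}$, $a\in SU(2)$. We can write
$$e^{-\eta}p_t=n'e^{H'}\iota_j(m),$$
where $m\in SL_2(\C)$, $\alpha_j(H')=0$, and $n'$ lies in a subgroup of $\mathcal N$ normalized by $\iota_j(SL_2(\C))$. The Iwasawa decomposition of $am$ shows that, after the multiplication, $e^{Z_j}$ is the squared norm of the first row of $am$. When $a$ is Haar distributed, this is uniform on an interval of the form $[1/r,r]$. Hence $\E(e^{-2Z_j})=1$. On each simple factor there are positive integers $d_j$ with $\sum d_jZ_j=t$. Therefore
$$\sum_jd_j\,\E(e^{-2Z_j}-1+2Z_j)=2t.$$
The function $e^{-2Z}-1+2Z$ is convex, and positive except at $0$. So $H_t\to0$ in probability.

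Now let $g'=l'u'$ be an independent copy of $g$. We form the product $g_tg'\in\Sigma$ by taking the Birkhoff factorization of $u_tl'$ on $1<|z|<e^t$. This can be done in two ways, which agree by uniqueness of the factorization. On the one hand $g_tg'=p_t(k_tg')$, where $k_tg'$ has law $\mu$ and is independent of $p_t$. On the other hand, write $l'=k'b'$ by (F2) on $|z|=e^t$. Then $g_tg'=(g_tk')b'u'$, where $g_tk'$ has law $\mu_t$.

For $h\in\Sigma$, let $n(h)\in\mathcal N$ be defined by $h\in n(h)\{b\in P^+;\ b(0)\in B^+\}$. It exists $\mu$-almost surely, by invariance under $U$. The two expressions for $g_tg'$ give, in distribution,
$$n_t\,e^{H_t}n(g')e^{-H_t}=n(g_t).$$
As $t\to0$, $n(g_t)\to n(g)$. So the laws of the $n_t$ are tight, and any limit point $\lambda$ satisfies $\lambda*\lambda_0=\lambda_0$, where $\lambda_0$ is the law of $n(g)$. The convolution powers of $\lambda$ are then tight. The filtration of $\mathcal N$ by height has vector spaces as successive quotients, and a random walk on a vector space is tight only if its steps vanish. By induction on the height, $\lambda$ is the Dirac mass at $1$.
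\end{proof}

\subsection{Two Brownian motions}

For $\xi\in\fg[z,z^{-1}]$, let $L(\xi)$ and $R(\xi)$ be the holomorphic vector fields of left and right multiplication on $\Sigma$, and let $\mathsf D$ be the one of dilation:
$$L(\xi)f(h)=\partial_\varepsilon f(e^{\varepsilon\xi}h),\quad R(\xi)f(h)=\partial_\varepsilon f(he^{\varepsilon\xi}),\quad\mathsf Df(h)=\partial_\varepsilon f(h(e^\varepsilon z)).$$
Here $\partial_\varepsilon$ is the complex derivative at $\varepsilon=0$. The first two formulas make sense for $\xi=Xz^n$ with $X$ nilpotent, and extend linearly. These fields act on smooth functions of finitely many coordinates. We denote the conjugate fields by a bar. Put
\begin{align*}
\cL_t^-&=\frac12\sum_a\big(L(X_a)+\bar L(X_a)\big)^2+4\sum_{n\ge1}\sum_ae^{2nt}\,\bar L(X_az^{-n})L(X_az^{-n}),\\
\cL_t^+&=\frac12\sum_a\big(R(X_a)+\bar R(X_a)\big)^2+4\sum_{n\ge1}\sum_ae^{-2nt}\,\bar R(X_az^{n})R(X_az^{n}).
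\end{align*}
On a test function the sums are finite, and the result is a test function.

\begin{lemm}\label{casimir}
For every test function $f$, $\frac{d}{dt}\mu_t(f)=\mu_t(\cL_t^-f-\cL_t^+f)$.
\end{lemm}

\begin{proof}
By scaling we may take $t=0$, and we may take $f$ real. Consider the Sugawara operators
\begin{align*}
S_L&=\sum_aL(X_a)^2+2\sum_{n\ge1}\sum_aL(X_az^n)L(X_az^{-n}),\\
S_R&=\sum_aR(X_a)^2+2\sum_{n\ge1}\sum_aR(X_az^{-n})R(X_az^n).
\end{align*}
At level zero and for the Killing form, their commutation rules (\cite{Ka}, \S12.8) are
$$[S_L,L(Xz^n)]=nL(Xz^n),\qquad[S_R,R(Xz^n)]=-nR(Xz^n).$$
The fields $L$ commute with the fields $R$, and the bracket with $\mathsf D$ multiplies $L(Xz^n)$ and $R(Xz^n)$ by $-n$. So $S_L+\mathsf D-S_R$ commutes with all the fields $L$ and $R$. Being holomorphic, it commutes with their conjugates too, and hence with the transitive action of $P^-\times P^+$. At the point $1$ we have $\mathsf D=0$ and $L(\xi)=R(\xi)$, whence $L(\xi)L(\xi')f(1)=R(\xi')R(\xi)f(1)$. The operator thus vanishes at $1$, and so everywhere:
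\begin{equation}\label{sug}
\mathsf D=S_R-S_L.
\end{equation}

Apply Lemma \ref{bezout} to $\mu$, with $e$ and $ie$. For any test function $\phi$, it shows that
$$L(ez^n)\phi-\bar L(e^*z^{-n})\phi$$
is integrable with mean zero. This expression is $\C$-linear in $e$, so the statement extends to all $e\in\fg$. It follows that $\mu(S_Lf)=\frac12\mu(\cL_0^-f)$, and in the same way $\mu(S_Rf)=\frac12\mu(\cL_0^+f)$. Finally, the derivative of $\mu_t(f)$ at $0$ is $-2\operatorname{Re}\mu(\mathsf Df)$, and (\ref{sug}) concludes.
\end{proof}

Let $B^a$ be real Brownian motions and $\beta^{a,n}$ complex ones with $\E|\beta_s^{a,n}|^2=s$, all independent. We take one such family for each sign, independently of $g$. For $s\ge t\ge0$, define $b^\pm_{s,t}\in P^\pm$ by $b^\pm_{t,t}=1$ and the Stratonovich equation in $s$
\begin{equation}\label{sde}
db^\pm_{s,t}=\sum_aX_a\Big(\circ\,dB^a_s+2\sum_{n\ge1}(e^{-s}z)^{\pm n}\circ d\beta_s^{a,n}\Big)\,b^\pm_{s,t}.
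\end{equation}
Truncated at any order in $z^{\pm1}$, this is a finite dimensional linear equation. One has $b^\pm_{s,t}=b^\pm_{s,0}(b^\pm_{t,0})^{-1}$.

For $r<e^t$, the equation for $b^+$ also makes sense in the Hilbert algebra of holomorphic matrix functions on $|z|<r$ with boundary values in the Sobolev space $H^1$, since the terms of the noise decay exponentially there. So $b^+_{s,t}$ is holomorphic for $|z|<e^t$. In this algebra the usual moment bound holds:
\begin{equation}\label{moment}
\E\sup_{t\le s\le t+\varepsilon}\|b^+_{s,t}-1\|^4=O(\varepsilon^2).
\end{equation}

\begin{prop}\label{commute}
For $0\le t\le S$, the law of $b^-_{S,s}\,g_s\,b^+_{s,t}$ does not depend on $s\in[t,S]$.
\end{prop}

\begin{proof}
Let $f$ be a test function, and consider $\E f(b^-_{S,s_1}g_{s_2}b^+_{s_3,t})=\E\mu_{s_2}(\tilde f)$, where $\tilde f(h)=f(b^-_{S,s_1}hb^+_{s_3,t})$ is a random test function. The sup norms of $\cL_s^\pm\tilde f$ are bounded by polynomials in finitely many coefficients of $b^\pm$, and these have moments of all orders. By It\^o's formula and Lemma \ref{casimir}, our function of $(s_1,s_2,s_3)$ is $C^1$, with partial derivatives
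$$-\E\mu_{s_2}(\cL^-_{s_1}\tilde f),\qquad\E\mu_{s_2}(\cL^-_{s_2}\tilde f-\cL^+_{s_2}\tilde f),\qquad\E\mu_{s_2}(\cL^+_{s_3}\tilde f).$$
Their sum vanishes on the diagonal.
\end{proof}

\section{The radial coordinate}\label{s4}

Let $i\fa$ be the Lie algebra of a maximal torus of $K$, let $W_K$ be the Weyl group, and let $\Gamma=\{\lambda\in\fa;\ e^{2\pi i\lambda}=1\}$. Choose a basis $\mathcal B$ of $\fg$, orthonormal for $\langle X,Y^*\rangle$, such that each $X\in\mathcal B$ satisfies
$$[y,X]=\alpha_X(y)X\quad(y\in\fa),\qquad\Theta X=\epsilon_XX,\quad\epsilon_X=\pm1.$$
We view $\alpha_X$ as a vector of $\fa$. Then $[X,X^*]=\alpha_X$, since this bracket is fixed by $\Theta$ and commutes with $\fa$. The $X$ with $\epsilon_X=1$ form a basis of $\fa_\C$ together with one root vector for each root of $K$. A generic element of $\fa$ defines which of the nonzero $\alpha_X$ are positive.

\begin{defi}
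A point $(t,y)$, with $t>0$ and $y\in\fa$, is regular if $\alpha(y)\notin t\Z$ for every root $\alpha$ of $K$.
\end{defi}

The components of the regular set are the affine Weyl cones of $K$. For $\lambda\in\Gamma$ one has $e^{y+t\lambda}=(e^{-t}z)^{-\lambda}e^yz^\lambda$, and $K\subset\cU_t\cap\cR$. So
\begin{equation}\label{period}
\text{the set }\cU_te^y\cR\text{ depends only on the orbit of }y\text{ under }W_K\ltimes t\Gamma.
\end{equation}

\subsection{Polar decomposition}

We use Donaldson's theorem (\cite{Do}, Theorem 1) in the following form. On a holomorphic vector bundle over a compact connected Riemann surface with nonempty boundary, every smooth Hermitian metric on the boundary extends uniquely to a flat Hermitian metric, smooth up to the boundary.

\begin{prop}\label{polar}
For every $p\in P_c^-$ and $t>0$, there is $y\in\fa$ such that $p\in\cU_te^y\cR$.
\end{prop}

\begin{proof}
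Let $\sigma(h)=(h^\dagger)^{-1}$ be the conjugation of $G$ with respect to $G_\R$. On the boundary of the annulus $e^{-t}\le|z|\le e^t$, prescribe $H(z)=p(z)^*p(z)$ on the outer circle and $H(z)=\sigma H(1/\bar z)$ on the inner one. Solve Donaldson's problem in each representation of $G$. By uniqueness the solutions are compatible with direct sums and tensor products, so by Tannaka duality they come from one map $H$ with values in $\exp(i\mathfrak u)$.

Flatness means that $H(e^w)=f(w)^*f(w)$, for a holomorphic map $f$ from the strip $|\operatorname{Re}w|<t$ to $G$, continuous up to the boundary and unique up to a left factor in $U$. In particular $f(w+2\pi i)=mf(w)$ with $m\in U$. The map $\sigma f(-\bar w)$ gives a solution of the same boundary problem. So it equals $cf(w)$ with $c\in U$, and $f(0)f(0)^\dagger=c^{-1}$ is unitary. Since $G=U\exp(\fa)G_\R$ (see \cite{FJ}), this forces $f(0)\in UG_\R$.

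We may thus assume that $f(0)\in G_\R$. Then $c=1$, $f(i\R)\subset G_\R$, and $m\in U\cap G_\R=K$. Multiplying $f$ by an element of $K$, we arrange that $m=e^{2\pi i\eta}$ with $\eta\in\fa$. Then $\omega(e^w)=e^{-w\eta}f(w)$ defines an element of $\cR$, and $p(z)^*p(z)=\omega(z)^*e^{2t\eta}\omega(z)$ for $|z|=e^t$. So $k=p\omega^{-1}e^{-t\eta}$ is holomorphic for $1<|z|<e^t$ and unitary on the outer circle. By reflection $k\in\cU_t$.
\end{proof}

\subsection{Twisted conjugation}

For a loop $x$ on the unit circle and a map $\kappa$ holomorphic on $1<|z|<e^{2t}$ and continuous up to the boundary, put
$$(\kappa\star_tx)(z)=\kappa(z)\,x(z)\,\Theta\kappa(e^{2t}z)^{-1}.$$
This action is holomorphic, and it equals $\kappa x\kappa^\dagger$ when $\kappa\in\cU_t$. For $X\in\mathcal B$, the differential of $\kappa\mapsto(\kappa\star_te^{2y})e^{-2y}$ at $\kappa=1$ is
\begin{equation}\label{mult}
Xz^n\mapsto\big(1-\epsilon_Xe^{2(\alpha_X(y)+nt)}\big)Xz^n.
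\end{equation}
At a regular point, this factor vanishes only when $n=0$ and $X\in\fa_\C$.

\begin{lemm}\label{as}
If $(t,y)$ is regular, then $u_te^y$ is almost surely factorizable.
\end{lemm}

\begin{proof}
An analytic loop $\gamma$ is factorizable as soon as $x=\gamma\gamma^\dagger$ has a Birkhoff factorization. Indeed one then has $x_+=x_-^\dagger$, so $\gamma'=x_-^{-1}\gamma$ satisfies $\gamma'\gamma'^\dagger=x_0$, and $\gamma'(1)^{-1}\gamma'\in\cR$.

Fix $u_t$. We claim that the equation $\kappa\star_te^{2y}=u_t^{-1}e^{2y}$ has a solution which is holomorphic for $|z|<e^{3t}$. On power series without constant term, (\ref{mult}) is an isomorphism from the series absolutely convergent at radius $e^{2t}$ to those absolutely convergent at radius $1$. The inverse function theorem thus solves the equation with $u_t(\varepsilon z)$ in place of $u_t(z)$, for small $\varepsilon$. After rescaling we have a solution near $0$. It is continued to $|z|<e^{3t}$ by the equation itself, which reads
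$$\Theta\kappa(e^{2t}z)=e^{-2y}u_t(z)\kappa(z)e^{2y}.$$

For this $\kappa$, the loop $u_t(\kappa\star_te^{2y})u_t^\dagger=e^{2y}u_t^\dagger$ has a Birkhoff factorization. By (F3) and (F4) the same is true for some $\kappa\in\cG$. Put $k_{\mathbf a}(z)=w_m(\mathbf a)(e^{-t}z)$. By (F1) and (F3), when $m$ is large, $u_tk_{\mathbf a}e^y$ is factorizable for almost every $\mathbf a\in SU(2)^m$. But by Lemma \ref{inv}, for any such $\mathbf a$ and $m$, the germs $u_tk_{\mathbf a}e^y$ and $u_te^y$ have the same probability of being factorizable. Integrate in $\mathbf a$ and let $m\to\infty$.
\end{proof}

\begin{lemm}\label{chart}
Let $(t_0,y_0)$ be regular. On a neighbourhood of $(t_0,e^{2y_0})$ in $\R\times H^1(S^1,G)$ there is a smooth map $\y(t,x)\in\fa_\C$, holomorphic in $x$, with the following properties.

(i) $\y(t,e^{2\eta})=\eta$ for $\eta\in\fa_\C$ near $y_0$, and $\y(t,\kappa\star_tx)=\y(t,x)$ for $\kappa$ near $1$.

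(ii) If $x=\gamma\gamma^\dagger$ for an analytic loop $\gamma$, then $\y=\y(t,x)$ lies in $\fa$ and $\gamma\in\cU_te^{\y}\cR$.
\end{lemm}

\begin{proof}
Let $\zeta=\sum\zeta_nz^n\in H^1(S^1,\fg)$, with $\zeta_0$ orthogonal to $\fa_\C$. Set
$$\zeta^t(z)=\sum_{n\le0}\zeta_nz^n+\sum_{n>0}\zeta_n(e^{-2t}z)^n.$$
The loops $\zeta^t(z)$ and $\zeta^t(e^{2t}z)$ depend smoothly on $(t,\zeta)$ in $H^1$. By (\ref{mult}), the map
$$(t,\zeta,\eta)\mapsto(t,e^{\zeta^t}\star_te^{2\eta})$$
is a local diffeomorphism at $(t_0,0,y_0)$. Let $\y$ be the last component of its inverse. Every $\kappa$ near $1$ is a product $e^{\zeta^t}c$ with $c\in\exp\fa_\C$, and $c$ fixes $e^{2\eta}$. This gives (i).

The involution $x\mapsto x^\dagger$ corresponds to $\zeta_n\mapsto-\zeta_{-n}^*$, $\eta\mapsto\bar\eta$. So, if $x=\gamma\gamma^\dagger$, then $\y\in\fa$ and $k=e^{\zeta^t}\in\cU_t$. The germ $e^{-\y}k^{-1}\gamma$ is continuous up to the unit circle, with values in $G_\R$ there. By reflection it belongs to $\cR$.
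\end{proof}

\subsection{The radial generator}

Let $2\rho$ be the sum of the positive $\alpha_X$, $X\in\mathcal B$. We introduce the theta function
\begin{equation}\label{D}
D(t,y)=e^{-2|\rho|^2t}\prod_{\alpha_X>0}\big(e^{\alpha_X(y)}-\epsilon_Xe^{-\alpha_X(y)}\big)\prod_{n\ge1}\prod_{X\in\mathcal B}\big(1-\epsilon_Xe^{-2(\alpha_X(y)+nt)}\big)
\end{equation}
and, on the regular set, the operator
$$\cA=\partial_t+\tfrac12\Delta+\langle\nabla\log|D|,\nabla\rangle.$$

\begin{prop}\label{generator}
Let $(t,y)$ be regular. For $s\ge t$ put $Y_s=\y(s,b^+_{s,t}e^{2y}(b^+_{s,t})^\dagger)$, up to the exit time $T$ of $b^+_{s,t}$ from a small $H^1$ neighbourhood of $1$. For every smooth function $\psi$, as $s\downarrow t$,
$$\E\psi(s\wedge T,Y_{s\wedge T})=\psi(t,y)+(s-t)\cA\psi(t,y)+o(s-t).$$
\end{prop}

\begin{proof}
By It\^o's formula, $Y$ is a semimartingale whose drift and covariance are continuous functions of $(s,b^+_{s,t})$. It is enough to compute them at $(t,1)$. There $\partial_t\y=0$. Let $L$ and $R$ now denote the holomorphic fields of left and right multiplication on $H^1(S^1,G)$. Take $\xi=Xz^n$, with $X\in\mathcal B$ and $n\ge0$, and write $\alpha,\epsilon$ for $\alpha_X,\epsilon_X$. We have
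\begin{equation}\label{two}
R(\xi)\y=\epsilon e^{-2nt}L(\xi)\y\ \text{ near }e^{2y},\qquad L(\xi)=e^{-2\alpha(y)}R(\xi)\ \text{ at }e^{2y},
\end{equation}
the first relation being the invariance in Lemma \ref{chart}(i). So the first derivatives of $\y$ along $\xi$ vanish at $e^{2y}$, unless $\xi\in\fa_\C$. For $X\in\fa$ one has $\y(t,e^Xe^{2y}e^X)=y+X$. The covariance is therefore the identity of $\fa$.

By (\ref{sde}), the drift is
$$2\sum_{X\in\mathcal B}L(X)R(X^\dagger)\y+4\sum_{n\ge1}\sum_{X\in\mathcal B}e^{-2nt}L(Xz^n)R(X^\dagger z^{-n})\y.$$
For the first sum we used $L(X_a)\y=R(X_a^\dagger)\y$, and in both sums we changed the orthonormal basis. The terms with $\xi\in\fa_\C$ vanish. For the others let $M=L(\xi)R(\xi^*)\y$ at $e^{2y}$. Since $[\xi,\xi^*]=\alpha$ and $R(\alpha)\y=\alpha/2$, (\ref{two}) gives
$$M=e^{-2\alpha(y)}\big(R(\xi^*)R(\xi)\y+\alpha/2\big)=e^{-2\alpha(y)}\big(\epsilon e^{-2nt}M+\alpha/2\big).$$
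As $\xi^\dagger=\epsilon\xi^*$, a term with $n\ge1$ contributes
$$4\epsilon e^{-2nt}M=\frac{2\epsilon\alpha}{e^{2(\alpha(y)+nt)}-\epsilon}=\nabla\log\big|1-\epsilon e^{-2(\alpha(y)+nt)}\big|.$$
A term with $n=0$ contributes half of this. The pairs $(\alpha,\epsilon)$ and $(-\alpha,\epsilon)$ occur equally often, and together they give $\nabla\log|e^{\alpha(y)}-\epsilon e^{-\alpha(y)}|$. The total is $\nabla\log|D|$.
\end{proof}

\section{Time inversion in the affine cone}\label{s5}

\subsection{The function $D$}

The next lemma is a twisted Macdonald identity. It says that $\cA$ generates a Doob transform of the space-time Brownian motion killed on the walls of the cone.

\begin{lemm}\label{mac}
One has $(\partial_t+\frac12\Delta)D=0$. Hence $(\partial_t+\frac12\Delta)(D\psi)=D\cA\psi$.
\end{lemm}

\begin{proof}
The centralizer of $\fa$ in $\fg$ is a $\Theta$-stable Cartan subalgebra, and the $X$ with $\alpha_X>0$ span a $\Theta$-stable maximal nilpotent subalgebra $\mathfrak n$. The half sum of its roots is $\rho$. Let $\hat{\mathfrak n}=\mathfrak n\oplus z\fg[z]$, and let $\Lambda$ be its automorphism $\Theta\exp(-2\operatorname{ad}y-2tz\partial_z)$. By the Euler--Poincar\'e principle, applied in each degree in $z$,
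$$e^{2|\rho|^2t-2\langle\rho,y\rangle}D(t,y)=\det(1-\Lambda)=\sum_q(-1)^q\operatorname{tr}\big(\Lambda\,|\,H_q(\hat{\mathfrak n})\big).$$
By Garland and Lepowsky \cite{GL}, applied to each simple factor, the weights of $H_*(\hat{\mathfrak n})$ are the $\hat\rho-w\hat\rho$, each with multiplicity one, where $\hat\rho$ is the affine Weyl vector and $w$ runs over the affine Weyl group. Since $w$ preserves the norm, a weight with finite part $\rho-\lambda$ has degree $|\lambda|^2-|\rho|^2$ in $z$. Only the weights fixed by $\Theta$ contribute to the trace, and for them $\lambda\in\fa$. So
$$D(t,y)=\sum_\lambda\pm\,e^{2\langle\lambda,y\rangle-2|\lambda|^2t},$$
where $\lambda$ runs over part of a lattice of $\fa$. Each term solves the equation.
\end{proof}

Let $\delta(\eta)=\prod\sin\pi\alpha(\eta)$, the product being over the positive roots of $K$. In (\ref{D}), group the factors attached to $(\alpha,\epsilon)$ and $(-\alpha,\epsilon)$ into one function $\vartheta$ of $a=\alpha(y)$. It satisfies $\vartheta(a+t)=-\epsilon e^{2a+t}\vartheta(a)$, so $e^{-a^2/t}|\vartheta(a)|$ is even and $t$-periodic. For $\epsilon=-1$, $\vartheta$ is positive. For $\epsilon=1$, it has the same simple zeros and the same sign as $\sin(\pi a/t)$. Since $\sum_{\alpha_X>0}\alpha_X(y)^2=|y|^2/2$, we obtain
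\begin{equation}\label{J}
e^{-|y|^2/2t}D(t,y)=\delta(y/t)\,J_t(y/t),
\end{equation}
where $J_t$ is continuous, positive, and invariant under $W_K\ltimes\Gamma$. Through $\eta\mapsto e^{2\pi i\eta}$, functions with this invariance are the class functions on $K$.

\begin{defi}
For $S>0$, $m_S$ is the probability measure, on a fundamental domain of $S\Gamma$ in $\fa$, with density proportional to
$$e^{-|y|^2/2S}\,D(S,y)\,\delta(y/S).$$
\end{defi}

When $U=K=SU(2)$, this is, up to scaling and reflection, the entrance law of the conditioned space-time Brownian motion with drift $1/2$ of \cite{BD}.

\subsection{Harmonic functions at the vertex}

\begin{prop}\label{vertex}
Let $\phi$ be a bounded function on $(0,S]\times\fa$ with the following properties.

(a) $\phi(t,\cdot)$ is invariant under $W_K\ltimes t\Gamma$.

(b) $\phi$ is continuous at every regular point.

(c) Let $(t_0,y_0)$ be regular with $t_0<S$, and let $\psi$ be smooth and equal to $\phi$ at this point. If $\psi\ge\phi$, resp.\ $\psi\le\phi$, at the nearby points with $t\ge t_0$, then $\cA\psi(t_0,y_0)\ge0$, resp.\ $\le0$.

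Then $\phi(t,y)$ tends to $\int\phi(S,\cdot)\,dm_S$ as $t\to0$, uniformly over the regular points.
\end{prop}

\begin{proof}
Let $d=\dim\fa$. We invert time by setting
$$\widehat\chi(\tau,\eta)=\tau^{-d/2}e^{-|\eta|^2/2\tau}\chi(1/\tau,\eta/\tau),\qquad\tau\ge\tau_0=1/S.$$
A direct computation and Lemma \ref{mac} give, for smooth $\psi$,
\begin{equation}\label{appell}
(\tfrac12\Delta-\partial_\tau)\widehat{D\psi}=\tau^{-2}\,\widehat{D\cA\psi}.
\end{equation}

Let $P_\tau$ be the heat semigroup of $K$, for the bi-invariant metric $-\langle\cdot,\cdot\rangle/4\pi^2$. By Weyl's character formula, there is a constant $c$ such that, for every continuous class function $F$,
\begin{equation}\label{weyl}
e^{\tau\Delta/2}(\delta F)=e^{-c\tau}\,\delta\,P_\tau F.
\end{equation}
Put $v=\widehat{D\phi}$ and $w(\tau,\cdot)=e^{(\tau-\tau_0)\Delta/2}v(\tau_0,\cdot)$. By (\ref{J}), (a) and (b), $v$ is continuous, $2\Gamma$-periodic, and odd under the reflections in the walls $\{\delta=0\}$. The same is true of $w$.

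We claim that $v=w$. Suppose that $v>w$ at some point of time $\tau_1$. For small $\varepsilon>0$, the function $v-w-\varepsilon(\tau-\tau_0)$ has a positive maximum $M$ on $[\tau_0,\tau_1]\times\fa$. It is attained off the walls and at a time larger than $\tau_0$. Near the corresponding point $(t_0,y_0)$, define $\psi$ by
$$\widehat{D\psi}=w+\varepsilon(\tau-\tau_0)+M.$$
Then $D(\psi-\phi)$ is nonnegative for $t\ge t_0$ and vanishes at $(t_0,y_0)$. By (c), $D\cA\psi\ge0$ there, whatever the sign of $D$. But the left side of (\ref{appell}) is $-\varepsilon$. So $v\le w$, and the same argument for $-\phi$ proves the claim.

Formula (\ref{weyl}) extends to bounded measurable $F$. The claim, applied to $\phi$ and to the constant $1$, thus gives at regular points
$$\phi(t,t\eta)=\frac{P_{1/t-1/S}\big(J_S\,\phi(S,S\,\cdot)\big)(\eta)}{P_{1/t-1/S}J_S(\eta)}.$$
As $K$ is compact and connected, $P_\tau F$ tends uniformly to the Haar integral of $F$ when $\tau\to\infty$. By Weyl's integration formula and (\ref{J}), the quotient tends to $\int\phi(S,\cdot)\,dm_S$.
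\end{proof}

\section{The representation theorem and uniqueness}\label{s6}

\begin{theo}\label{main}
Let $\nu$ be a $\cU$-invariant probability measure on $\bL X$. Let $x$ have law $\nu$ and $Y_S$ have law $m_S$, both being independent of $g$ and $b^\pm$. For every $S>0$, in distribution,
\begin{equation}\label{rep}
b^-_{S,0}\cdot x=g_S[e^{Y_S}].
\end{equation}
Consequently $\nu$ is the limit, as $S\to0$, of the law of $g_S[e^{Y_S}]$. In particular $\nu$ is unique.
\end{theo}

\begin{proof}
Let $f\ge0$ be bounded and continuous on $\Sigma_X$, and zero at the cemetery point. For $0<t\le S$ and $\gamma\in\cC$, set
$$\Phi(t,\gamma)=\E f\big(b^-_{S,t}\cdot g_t[\gamma]\big),\qquad\phi(t,y)=\Phi(t,e^y).$$

We check the hypotheses of Proposition \ref{vertex}. By Lemma \ref{inv}, $\Phi(t,\cdot)$ is constant on $\cU_te^y\cR$. With (\ref{period}) this gives (a). By Lemma \ref{open} and Fatou's lemma, $\phi$ is lower semicontinuous everywhere. By Lemmas \ref{open} and \ref{as} and dominated convergence, it satisfies (b).

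For (c), let $(t,y)$ be regular with $t<S$. Proposition \ref{commute} gives the mean value property
$$\phi(t,y)=\E\,\Phi(s,b^+_{s,t}e^y),\qquad t\le s\le S.$$
Let $\psi$ touch $\phi$ from above at $(t,y)$, and take $T$ and $Y_s$ as in Proposition \ref{generator}, with a small enough neighbourhood. On $\{T>s\}$, for $s$ close to $t$, Lemma \ref{chart}(ii) gives
$$\Phi(s,b^+_{s,t}e^y)=\phi(s,Y_s)\le\psi(s,Y_s).$$
The event $\{T\le s\}$ has probability $o(s-t)$ by (\ref{moment}). So $\psi(t,y)\le\E\psi(s\wedge T,Y_{s\wedge T})+o(s-t)$, and $\cA\psi(t,y)\ge0$. The other inequality is proved in the same way.

Now write $x=[p]$ with $p\in P_c^-$, by Proposition \ref{conv}. By Proposition \ref{polar}, $\Phi(t,p)$ is a value of $\phi(t,\cdot)$. By lower semicontinuity, it is at most the supremum of $\phi(t,\cdot)$ over the regular points. Proposition \ref{vertex} therefore yields
\begin{equation}\label{upper}
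\limsup_{t\to0}\E\,\Phi(t,p)\le\int\phi(S,\cdot)\,dm_S=\E f\big(g_S[e^{Y_S}]\big).
\end{equation}

On the other hand $g_t[p]=p_t\cdot[k_tp]$ by (\ref{pt}). Conditionally on $g$, $[k_tp]$ has law $\nu$ by Proposition \ref{analytic}. With Proposition \ref{small} we get, as $t\to0$,
$$\E\,\Phi(t,p)=\E f(b^-_{S,t}\,p_t\cdot x)\longrightarrow\E f(b^-_{S,0}\cdot x).$$
So (\ref{upper}) says that the law of the left side of (\ref{rep}) is bounded by the law of the right side. Both have mass one, hence they are equal.

Finally $b^-_{S,0}\to1$ as $S\to0$, and the right side of (\ref{rep}) does not involve $\nu$.
\end{proof}

The hyperfunction completion of the loop space is a subset of $\bL X$, whose top stratum consists of the $[p]$ with $p\in P_c^-$. Analytic loops act on it, and so do the orientation preserving analytic diffeomorphisms of the circle, by composition of germs (\cite{Pi2}, \S0 and \S2).

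\begin{coro}\label{diffeo}
The invariant measure $\nu$ is ergodic under $\cU$. It is carried by the hyperfunction completion, and it is invariant under analytic loops in $U$ and under orientation preserving analytic diffeomorphisms of the circle.
\end{coro}

\begin{proof}
The normalized restriction of $\nu$ to an invariant set of positive measure is invariant, so it equals $\nu$. The next two assertions are Propositions \ref{conv} and \ref{analytic}. A diffeomorphism normalizes the group of analytic loops in $U$. The image of $\nu$ under it is thus $\cU$-invariant, and equals $\nu$ by Theorem \ref{main}.
\end{proof}

\end{document}
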